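\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Dy}{\mathcal D}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Ss}{\mathcal S}
\newcommand{\dd}{\mathtt d}
\newcommand{\db}{\bar\partial}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Commutators on Hardy spaces with minimal smoothness]
{Commutators of Cauchy--Szeg\H{o} type integrals on Hardy spaces of domains in $\C^n$ with minimal smoothness}
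\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D\subset\C^n$ be a bounded strongly pseudoconvex domain of class $C^2$, and let $\Cc$ be the Cauchy type integral of Lanzani--Stein. Duong, Lacey, Li, Wick and Wu characterised BMO and VMO by the boundedness and compactness of $[b,\Cc]$ on $L^p(bD)$, $1<p<\infty$. We prove the one-sided form of this theorem, in which only holomorphic functions are tested, for every $0<p<\infty$ and every $A_\infty$ weight: multiplication by $b$ is bounded from $H^p$ to $L^p/H^p$ if and only if $b\in\BMO+H^p$, and compact if and only if $b\in\VMO+H^p$. We deduce the commutator theorem for the Cauchy--Szeg\H o projection of any $A_\infty$ weight and of certain singular measures, and we show that it fails for some doubling measures. We also determine the symbols that give bounded operators from $H^p$ to $L^q/H^q$, for all $0<p,q<\infty$.
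\end{abstract}

\maketitle

\section{Introduction and statement of main results}

The study of commutators goes back to Hankel operators on the unit circle. Let $S$ be the orthogonal projection of $L^2$ onto the Hardy space $H^2$, and put $H_bf=(I-S)(bf)$ for $f\in H^2$. For bounded $b$ one has
\begin{equation}\label{halves}
[b,S]=H_bS-(H_{\bar b}S)^*.
\end{equation}
The theorems of Nehari \cite{N} and Hartman \cite{Ha} describe each half separately: $H_b$ is bounded exactly when $b\in\BMO+H^2$, and compact exactly when $b\in\VMO+H^2$. The commutator theorem on the circle is a consequence. Its extensions to $\mathbb R^n$ \cite{CRW,U} and to smooth strongly pseudoconvex domains \cite{KL} concern the whole commutator.

From now on $D\subset\C^n$, $n\geq2$, is a bounded strongly pseudoconvex domain whose boundary $bD$ is of class $C^2$. We denote surface measure by $\sigma$. Balls, Muckenhoupt weights and the spaces BMO and VMO refer to the usual nonisotropic quasi-distance $\dd$ on $bD$, and $\|\cdot\|_*$ is the BMO seminorm. Let $\Cc$ be one of the Cauchy transforms constructed by Lanzani and Stein \cite{LS}. Duong, Lacey, Li, Wick and Wu proved the following.

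\smallskip
\noindent{\bf Theorem A} (\cite{DLLWW}){\bf.} {\it Let $1<p<\infty$ and $b\in L^1(\sigma)$. Then $[b,\Cc]$ is bounded on $L^p(\sigma)$ if and only if $b\in\BMO(\sigma)$, and compact if and only if $b\in\VMO(\sigma)$.}
\smallskip

Duong, Lanzani, Li and Wick \cite{DLLW} extended Theorem A to $A_p$ weights. They also proved its analogue on $L^2(\omega)$ for the Cauchy--Szeg\H o projection defined by a weight $\omega\in A_2$. In all these results the hypothesis concerns the whole commutator.

Describing one half is a different problem when $n\geq2$, because a function orthogonal to $H^2$ need not be conjugate holomorphic. For the ball and $p=2$ it was solved by Xia.

\smallskip
\noindent{\bf Theorem B} (\cite{X}){\bf.} {\it Let $D$ be the unit ball, $S$ its Cauchy--Szeg\H o projection and $b\in L^2(\sigma)$. Then $H_b$ is bounded on $H^2$ if and only if $b-Sb\in\BMO(\sigma)$, and compact if and only if $b-Sb\in\VMO(\sigma)$.}
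\smallskip

Chen and Jiang \cite{CJ} have studied these operators on smooth strongly pseudoconvex domains by $\db$ methods.

Here we solve the one-sided problem with minimal smoothness, for all exponents and a large class of measures. Let $\Oo$ be the space of functions holomorphic near $\overline D$. For $z\in D$ let $B_z$ be the boundary ball of radius $\dist(z,bD)^{1/2}$ centred at a boundary point nearest to $z$. We call a measure $\mu$ on $bD$ \emph{admissible} if it is doubling and, for every $t>0$,
\begin{equation}\label{adm}
\mu(B_z)|f(z)|^t\leq C_t\int_{bD}|f|^t\,d\mu,\qquad f\in\Oo,\ z\in D.
\end{equation}
Every measure $\omega\,d\sigma$ with $\omega\in A_\infty$ is admissible, and so are some singular measures (Proposition \ref{examples}). For $A_\infty$ weights the spaces $\BMO(\mu)$ and $\VMO(\mu)$ are the usual ones, by the John--Nirenberg inequality.

Let $H^p(\mu)$ be the closure of $\Oo$ in $L^p(\mu)$. For $\mu=\sigma$ and $1<p<\infty$ this is the classical Hardy space \cite{LSH}. Since $\Cc$ need not be bounded on $L^p(\mu)$, we define the Hankel operator with symbol $b\in L^p(\mu)$ without a projection:
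$$H_bf=bf+H^p(\mu)\in L^p(\mu)/H^p(\mu),\qquad f\in\Oo.$$
If $P$ is any bounded projection onto $H^p(\mu)$, then $I-P$ identifies $H_b$ with the restriction of $[b,P]$ to $H^p(\mu)$. Symbols are complex valued unless stated otherwise. Our main result is the following.

\begin{theorem}\label{main}
Let $\mu$ be admissible, $0<p<\infty$ and $b\in L^p(\mu)$.

$(1)$ $H_b:H^p(\mu)\to L^p(\mu)/H^p(\mu)$ is bounded if and only if $b\in\BMO(\mu)+H^p(\mu)$. Moreover,
$$\|H_b\|\approx\inf\{\|u\|_*:\ u\in\BMO(\mu),\ b-u\in H^p(\mu)\}.$$

$(2)$ $H_b$ is compact if and only if $b\in\VMO(\mu)+H^p(\mu)$.
\end{theorem}

The lower bound in Theorem A is obtained by testing on characteristic functions, which are not available here. We test on zero-free peak functions instead. This shows that on every ball $b$ is close to some holomorphic function, which is a boundary version of Luecking's condition for Bergman spaces \cite{Lu}. A stopping time argument arranges that these holomorphic functions change only along a Carleson family of cubes. We patch them together inside $D$, in the spirit of Varopoulos \cite{V}, and correct the result with a kernel of Berndtsson and Andersson \cite{BA}. This one construction gives both implications.

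For the Cauchy transform we obtain the next theorem. It contains Theorem B. It also shows that for real symbols the lower bounds in Theorem A need only holomorphic test functions.

\begin{theorem}\label{cauchy}
Let $1<p<\infty$, $\omega\in A_p$ and $b\in L^p(\omega)$.

$(1)$ $[b,\Cc]:H^p(\omega)\to L^p(\omega)$ is bounded if and only if $b-\Cc b\in\BMO(\sigma)$.

$(2)$ It is compact if and only if $b-\Cc b\in\VMO(\sigma)$.

\noindent If $b$ is real valued, then $b-\Cc b$ may be replaced by $b$ in both statements.
\end{theorem}

Let $S_\mu$ be the orthogonal projection of $L^2(\mu)$ onto $H^2(\mu)$. For $b\in L^2(\mu)$ the commutator $[b,S_\mu]$ is defined initially on bounded functions. The following extends \cite[Theorem 1.2]{DLLW} from $A_2$ weights to $A_\infty$ weights and beyond.

\begin{theorem}\label{szego}
Let $\mu$ be admissible and $b\in L^2(\mu)$.

$(1)$ $[b,S_\mu]$ is bounded on $L^2(\mu)$ if and only if $b\in\BMO(\mu)$, and then $\|[b,S_\mu]\|\approx\|b\|_*$.

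$(2)$ $[b,S_\mu]$ is compact on $L^2(\mu)$ if and only if $b\in\VMO(\mu)$.
\end{theorem}

The method also covers two different exponents. For $0<\alpha<1$ let $\Lambda_\alpha$ be the space of functions on $bD$ with $|u(x)-u(y)|\leq C\dd(x,y)^\alpha$. Let $\Lambda_1$ consist of the H\"older continuous functions with $\db_bu\in L^\infty$, in the sense that for some $A\geq0$
\begin{equation}\label{dbarb}
\Big|\int_{bD}u\,\db\varphi\Big|\leq A\int_{bD}|\varphi|\,d\sigma
\end{equation}
for all smooth $(n,n-2)$-forms $\varphi$ on $\C^n$. For $\alpha>1$ put $\Lambda_\alpha=\{0\}$.

\begin{theorem}\label{off}
Let $\mu$ be admissible, $0<p,q<\infty$ and $b\in L^q(\mu)$. Consider $H_b:H^p(\mu)\to L^q(\mu)/H^q(\mu)$.

$(1)$ If $p>q$ and $1/r=1/q-1/p$, then $H_b$ is bounded if and only if $b\in L^r(\mu)+H^q(\mu)$. In that case it is compact.

$(2)$ If $p<q$, $\mu=\sigma$ and $\alpha=2n(1/p-1/q)$, then $H_b$ is bounded if and only if $b\in\Lambda_\alpha+H^q(\sigma)$.
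\end{theorem}

This is the pattern found by Janson \cite{J} and Hyt\"onen \cite{Hy} for commutators on $\mathbb R^n$, except that at $\alpha=1$ only half of the horizontal gradient is involved.

\begin{remark}
Theorem \ref{szego} is false for general doubling measures, even on the sphere; see Proposition \ref{counter}. We do not know whether \eqref{adm} is necessary for its conclusion.
\end{remark}

The paper is organised as follows. Section 2 contains the proof of Theorem \ref{main}. Theorems \ref{szego} and \ref{cauchy} are proved in Section 3, and Theorem \ref{off} in Section 4. The last section concerns admissible measures.

The constants implicit in $\lesssim$ and $\approx$ may depend on $D$, $\mu$ and the exponents. We write $\|\cdot\|_t$ for the quasi-norm of $L^t(\mu)$, and we often omit $\mu$ from the names of spaces.

\section{Hankel operators for bounded strongly pseudoconvex domains in $\C^n$ with minimal smoothness}

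\subsection{Preliminaries}
By Forn\ae ss' theorem \cite{F}, there are a holomorphic embedding $\Gamma$ of a pseudoconvex neighbourhood of $\overline D$ into some $\C^N$ and a bounded strongly convex $C^2$ domain $G$ such that $\Gamma(D)\subset G$, $\Gamma(bD)\subset bG$, and $\Gamma$ is transversal to $bG$. Let $\tilde\rho$ be a $C^2$ defining function for $G$ that is strongly convex near $\overline G$. Put $\rho=\tilde\rho\circ\Gamma$ and $\delta=-\rho$, normalised so that $\max_{\overline D}\delta=1$. Then $\delta\approx\dist(\cdot,bD)$ on $\overline D$.

Write $\langle v,w\rangle=\sum v_jw_j$. Hefer's theorem gives
$$\Phi(\zeta,z):=\langle\partial\tilde\rho(\Gamma(\zeta)),\Gamma(\zeta)-\Gamma(z)\rangle=\langle\eta(\zeta,z),\zeta-z\rangle .$$
Here $\eta$ and its first derivatives in $\zeta$ are continuous near $\overline D\times\overline D$ and holomorphic in $z$, and $\eta(\zeta,\zeta)=\partial\rho(\zeta)$. By convexity, $2\re\Phi\geq\rho(\zeta)-\rho(z)+c|\zeta-z|^2$. We use the quasi-distance
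$$\dd(\zeta,z)=|\zeta-z|+|\langle\partial\rho(\zeta),\zeta-z\rangle|^{1/2}+|\langle\partial\rho(z),\zeta-z\rangle|^{1/2}$$
on $\overline D$. On $bD$ it is comparable to that of \cite{LS}. The function $\Psi(\zeta,z)=\Phi(\zeta,z)+\delta(\zeta)$ satisfies
\begin{equation}\label{Psi}
\re\Psi\geq0,\qquad|\Psi(\zeta,z)|\approx\delta(\zeta)+\delta(z)+\dd(\zeta,z)^2,\qquad\zeta,z\in\overline D.
\end{equation}
Also $|\delta(\zeta)-\delta(z)|\lesssim\dd(\zeta,z)^2$. For $x\in bD$ and $r\lesssim1$, the boundary ball $B(x,r)$ has surface measure $\approx r^{2n}$, and $\{z\in D:\dd(z,x)<r\}$ has volume $\lesssim r^{2n+2}$.

For $z\in D$ and small $c$, the set
$$P_c(z)=\{\zeta:|\zeta-z|^2+|\langle\partial\rho(z),\zeta-z\rangle|<c\,\delta(z)\}$$
is convex, is circled about $z$ and has volume $\approx\delta(z)^{n+1}$. It lies in $D$, and $\delta\approx\delta(z)$ on it. For holomorphic $f$ the Schwarz lemma gives $c'=c'(c,C)>0$ such that
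\begin{equation}\label{schwarz}
|f|\leq C|f(z)|\text{ on }P_c(z)\quad\Longrightarrow\quad|f|\geq\tfrac12|f(z)|\text{ on }P_{c'}(z).
\end{equation}

\smallskip
\noindent{\it Cubes.} Let $\Dy_j$, $j\geq0$, be Christ's dyadic cubes \cite[Theorem 11]{Ch} for $(bD,\dd,\mu)$, with $\Dy_0=\{bD\}$. These are nested partitions up to a null set, and $R\subset Q$ will mean that $R$ is $Q$ or a descendant of $Q$. A cube $Q\in\Dy_j$ has a centre $x_Q$ and a size $\ell(Q)=\ell_j=\ell_1^{\,j}$, where $0<\ell_1<1$. One has $B(x_Q,c\ell_j)\subset Q\subset B(x_Q,C\ell_j)$ and, for some $\epsilon_0>0$,
\begin{equation}\label{thin}
\mu\{x\in Q:\dd(x,bD\setminus Q)\leq t\ell(Q)\}\lesssim t^{\epsilon_0}\mu(Q).
\end{equation}

Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ near $(-\infty,\ell_1^2]$ and to $0$ near $[1,\infty)$. Put $\chi_0=\psi_{bD}=1$. For $j\geq1$ and $Q\in\Dy_j$ put
$$\chi_j=\chi\Big(\frac{\delta}{\ell_j^2}\Big),\qquad\tilde\psi_Q=\chi\Big(\frac{|\Psi(x_Q,\cdot)|^2}{C\ell_j^4}\Big),\qquad\psi_Q=\frac{\chi_j\tilde\psi_Q}{\sum_{R\in\Dy_j}\tilde\psi_R},$$
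with $C$ so large that the last denominator is at least $1$ on $\overline D\cap\supp\chi_j$. For all $j\geq 0$ let $\phi_Q=(1-\chi_{j+1})\psi_Q$. Then
$$\sum_{Q\in\Dy_j}\psi_Q=\chi_j,\qquad\sum_{Q\in\Dy_j}\phi_Q=\chi_j-\chi_{j+1},\qquad\sum_Q\phi_Q=1\text{ on }D.$$
If two generations differ by two or more, the corresponding $\phi_Q$ have disjoint supports. For a large $C_0$, the functions $\psi_Q$ and $\phi_Q$ are supported respectively in
$$\widehat Q=\{z\in\overline D:\dd(z,x_Q)\leq C_0\ell_j\},\qquad W_Q=\{z\in\widehat Q:\delta(z)\geq\ell_{j+2}^2\}\neq\emptyset .$$
For $z\in W_Q$ we have $\delta(z)\approx\ell_j^2$ and $\mu(B_z)\approx\mu(Q)$.

For a $(0,1)$-form $\theta$ put $|\theta|_\delta=\delta|\theta|+\delta^{1/2}|\theta\wedge\db\rho|$. Since $\partial_z\Psi(x_Q,z)=-\partial\rho(z)+O(\ell_j)$ on $\widehat Q$, each of the functions $\psi=\psi_Q,\phi_Q,\chi_j$ satisfies
\begin{equation}\label{cutoff}
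|\db\psi|\lesssim\ell_j^{-2},\qquad|\db\psi\wedge\db\rho|\lesssim\ell_j^{-1},\qquad|\db\psi|_\delta\lesssim\delta^{1/2}/\ell_j.
\end{equation}

We call $Q$ and $Q'$ \emph{neighbours}, and write $Q\sim Q'$, if their generations differ by at most one and $\dd(x_Q,x_{Q'})\leq C_1\max(\ell(Q),\ell(Q'))$. We take $C_1$ so large that this inequality holds whenever $\widehat{Q'}$ meets $\widehat R$ for some $R\subset Q$. Each cube has boundedly many neighbours.

\smallskip
\noindent{\it Peak functions.} Fix $s\in(0,1)$ smaller than $p$, and smaller than $q$ in Section 4. Choose $\kappa\geq2n$ with $\mu(B(x,tr))\lesssim t^\kappa\mu(B(x,r))$ for $t\geq1$, and an integer $m>\kappa/s$. Define
$$k_Q=\Big(\frac{\ell(Q)^2}{\ell(Q)^2+\Psi(x_Q,\cdot)}\Big)^m,\qquad\tau_Q=|k_Q|\approx\Big(1+\frac{\dd(\cdot,x_Q)}{\ell(Q)}\Big)^{-2m}.$$
Both $k_Q$ and $1/k_Q$ belong to $\Oo$, and $\tau_Q\leq1$ on $\overline D$.

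Let $M$ be the Hardy--Littlewood maximal operator of $\mu$, and $M_sg=(M|g|^s)^{1/s}$. Summing over annuli gives, for $t\geq s$ and $\dd(x,x_Q)\lesssim\ell(Q)$,
\begin{equation}\label{tails}
\int|g|\tau_Q^t\,d\mu\lesssim\mu(Q)Mg(x),\qquad\sum_{R\in\Dy_j,\ R\subset Q}\tau_R^t\lesssim\tau_Q^t .
\end{equation}
In particular $\|k_Q\|_t^t\approx\mu(Q)$. Let $u_Q$ be the mean of $u$ on $Q$. The same summation and the John--Nirenberg inequality give
\begin{equation}\label{JN}
\mu(Q)^{-1/t}\|(u-u_Q)k_Q\|_t\lesssim\|u\|_*,
\end{equation}
and the left side tends to $0$ with $\ell(Q)$ if $u\in\VMO$.

We shall use the averages
$$[g]_Q=\mu(Q)^{-1/s}\|gk_Q\|_s,\qquad\av g_Q=[gk_Q]_Q\leq[g]_Q .$$
Note that $\av g_Q\approx\av g_{Q'}$ if $Q\sim Q'$. By \eqref{tails} and H\"older's inequality,
\begin{equation}\label{averages}
[g]_Q\lesssim\inf_QM_sg,\qquad[g]_Q\lesssim\mu(Q)^{-1/t}\|g\|_t\quad(t\geq s).
\end{equation}
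Applying \eqref{adm} to $fk_Q^2$ gives
\begin{equation}\label{submean}
\sup_{W_Q}|f|\lesssim\av f_Q,\qquad f\in\Oo.
\end{equation}
Hence every $f\in H^s$ has a holomorphic extension to $D$, which again satisfies \eqref{submean}.

A family $\Ss$ of cubes is a \emph{Carleson family} if $\sum_{R\in\Ss,R\subset Q}\mu(R)\lesssim\mu(Q)$ for every cube $Q$. A function $g$ on $bD$ is a \emph{$Q$-bump of size $a$} if $|g|\leq a\tau_Q$ and
$$|g(x)-g(y)|\leq a\,\tau_Q(x)\,\dd(x,y)/\ell(Q)\quad\text{whenever }\dd(x,y)\leq\ell(Q).$$
The following facts are standard.

\begin{lemma}\label{carleson}
Let $\Ss$ be a Carleson family.

$(1)$ $\sum_{Q\in\Ss}\mu(Q)\inf_Qg\lesssim\int g\,d\mu$ for $g\geq0$.

$(2)$ $\|\sum_{Q\in\Ss}c_Q\tau_Q\|_t^t\lesssim\sum_{Q\in\Ss}c_Q^t\mu(Q)$ for $c_Q\geq0$ and $s\leq t<\infty$.

$(3)$ If each $g_Q$ is a $Q$-bump of size $1$, then $\|\sum_{Q\in\Ss}g_Q\|_*\lesssim1$.
\end{lemma}

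\begin{proof}
The cubes of $\Ss$ contained in $\{g>\lambda\}$ have total measure $\lesssim\mu\{g>\lambda\}$. Integration in $\lambda$ gives (1).

For $t\leq1$, (2) follows by subadditivity. For $t>1$ and $g\geq0$, \eqref{tails} gives $\int g\sum c_Q\tau_Q\,d\mu\lesssim\sum c_Q\mu(Q)\inf_QMg$. Now use H\"older's inequality, (1) and the maximal theorem in $L^{t'}$.

The series in (3) converges in $L^1$ by (2). Fix $B=B(x,r)$. By \eqref{tails}, the cubes with $\ell(Q)\geq r$ contribute an oscillation $\lesssim\sum_{\ell_j\geq r}r/\ell_j\lesssim1$ on $B$. The smaller cubes with $\dd(x_Q,x)\leq Cr$ contribute a function of $L^1$ norm $\lesssim\mu(B)$. The remaining cubes contribute $\lesssim\sum_{\ell_j<r}(\ell_j/r)^{2m-2n}\lesssim1$ at each point of $B$.
\end{proof}

\begin{lemma}\label{kernel}
There are $(n,n-1)$-forms $K(\cdot,x)$ on $D$, $x\in bD$, such that the operator $K\theta(x)=\int_D\theta\wedge K(\cdot,x)$ has the following properties.

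$(1)$ The integral converges absolutely for bounded $\theta$. If $V\in C^1(\overline D)$, then $V-K\db V$ is a uniform limit on $bD$ of functions in $\Oo$.

$(2)$ If $\theta$ is supported in $W_Q$, then $K\theta$ is a $Q$-bump of size $\lesssim\sup|\theta|_\delta$.
\end{lemma}

\begin{proof}
All forms are in the variable $\zeta$, and $\delta=\delta(\zeta)$. Write
$$\eta=\sum\eta_j(\zeta,z)d\zeta_j,\qquad\eta^*=\sum\eta_j(z,\zeta)d\zeta_j,\qquad\gamma=\eta/\delta,\qquad a=\Psi(\zeta,z)/\delta.$$
By the weighted formula of Berndtsson and Andersson \cite{BA}, for a suitable constant $c_0$ the kernel $\Pi(\zeta,z)=c_0a^{-m-n}(\db\gamma)^n$ reproduces the functions in $\Oo$ at every $z\in D$. We only need $\int_D\Pi(\cdot,z)=1$. The kernel is holomorphic in $z$. Since $\db\gamma=\delta^{-1}\db\eta+\delta^{-2}\db\rho\wedge\eta$, it satisfies $|\Pi|\lesssim|\Psi|^{-n-1}$.

For $V\in C^1(\overline D)$ consider the holomorphic function
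\begin{equation}\label{PiV}
\Pi V(z)=\int_DV\,\Pi(\cdot,z)=V(z)+\int_D(V-V(z))\,\Pi(\cdot,z).
\end{equation}
The last integrand is $O(|\Psi|^{-n-1/2})$. By \eqref{Psi} and the volume estimate, these functions are uniformly integrable as $z$ ranges over $\overline D$. So $\Pi V$ extends continuously to $\overline D$, where it is given by the right side of \eqref{PiV}. By the Henkin--Kerzman--Lieb theorem \cite[Chapter VII]{Ra}, a function holomorphic in $D$ and continuous on $\overline D$ is a uniform limit of functions in $\Oo$.

Now let $z=x\in bD$, and let $\iota$ be contraction with $\sum(\zeta_j-x_j)\partial/\partial\zeta_j$. The form $\xi=-\eta^*/\Psi(x,\zeta)$ is holomorphic in $D$, and $\iota\xi=1$. Also $a=1+\iota\gamma$, so $\iota\db\gamma=-\db a$. For reasons of degree $\xi\wedge(\db\gamma)^n=0$. Applying $\iota$ gives
$$(\db\gamma)^n=n\,\db a\wedge\xi\wedge(\db\gamma)^{n-1}.$$
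Therefore $\db K=\Pi(\cdot,x)$ in the sense of distributions, where $K$ is a suitable constant multiple of
$$-a^{1-m-n}\xi\wedge(\db\gamma)^{n-1}
=\frac{\delta^m\eta^*\wedge(\db\eta)^{n-1}+(n-1)\delta^{m-1}\eta^*\wedge\db\rho\wedge\eta\wedge(\db\eta)^{n-2}}{\Psi(\zeta,x)^{m+n-1}\,\Psi(x,\zeta)}.$$
Since $|\eta^*\wedge\eta|\lesssim|\zeta-x|\lesssim|\Psi|^{1/2}$, we get
\begin{equation}\label{Kest}
|\theta\wedge K|\lesssim|\theta|_\delta\,\delta^{m-3/2}|\Psi|^{1/2-m-n}.
\end{equation}
For bounded $\theta$ this is $O(|\Psi|^{-n-1/2})$, which is integrable.

Insert the factor $1-\chi_j$ in the last integral of \eqref{PiV} and integrate by parts. The term containing $\db\chi_j$ has integrand $O(|\Psi|^{-n-1/2})$ and is supported in $\{\delta\leq\ell_j^2\}$, so it tends to $0$. Hence $\Pi V(x)=V(x)-K\db V(x)$, which proves (1).

On $W_Q$ we have $|\Psi(\zeta,x)|\approx(\ell(Q)+\dd(x,x_Q))^2$, and $W_Q$ has volume $\lesssim\ell(Q)^{2n+2}$. So \eqref{Kest} gives the size estimate in (2). Now replace $x$ by $y$, where $\dd(x,y)\leq\ell(Q)$. The forms $\eta$, $\eta^*$, $\db\eta$ and $\eta^*\wedge\eta$ change by $O(\dd(x,y))$. Moreover,
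$$\Psi(\zeta,x)-\Psi(\zeta,y)=\langle\eta(\zeta,x)-\eta(\zeta,y),\zeta-x\rangle+\langle\eta(\zeta,y),y-x\rangle$$
is $O(\dd(x,y)|\Psi|^{1/2})$, because $\eta(\zeta,y)=\partial\rho(y)+O(|\zeta-y|)$. The same bound holds for $\Psi(x,\zeta)-\Psi(y,\zeta)$. Thus $K(\cdot,x)-K(\cdot,y)$ satisfies \eqref{Kest} with the extra factor $\dd(x,y)/\ell(Q)$.
\end{proof}

The next lemma, of Smirnov type, allows us to take all limits in $L^s$.

\begin{lemma}\label{smirnov}
If $s<t<\infty$, then $H^s\cap L^t=H^t$.
\end{lemma}

\begin{proof}
Let $h\in H^s\cap L^t$, so that $M_sh\in L^t$. By \eqref{submean} and \eqref{tails},
\begin{equation}\label{maximal}
|h(z)|\lesssim M_sh(x)\quad\text{if }z\in D,\ x\in bD,\ \dd(z,x)\lesssim\delta(z)^{1/2}.
\end{equation}
Choose a finite smooth partition of unity $\{e_i\}_{i\geq0}$ near $\overline D$ with $\supp e_0\subset D$. Put $\nu_0=0$. For $i\geq1$ we may assume that there are vectors $\nu_i$ with $\delta(z+\epsilon\nu_i)\geq\delta(z)+c\epsilon$ on $\overline D\cap\supp e_i$ for small $\epsilon>0$. Then
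$$V_\epsilon=\sum_ie_i\,h(\cdot+\epsilon\nu_i)\in C^1(\overline D),\qquad\db V_\epsilon=\sum_i\big(h(\cdot+\epsilon\nu_i)-h\big)\db e_i\ \text{ in }D.$$
By \eqref{maximal}, $|V_\epsilon|\lesssim M_sh$ on $bD$, and $\limsup_{\epsilon\to0}|V_\epsilon-h|\lesssim M_s(h-f)$ almost everywhere for each $f\in\Oo$. The weak type inequality for $M$ gives $V_\epsilon\to h$ almost everywhere, hence in $L^t$.

Let $c_R(\epsilon)=\sup_{W_R}|\db V_\epsilon|$. Then $c_R(\epsilon)\to0$ for each $R$, and $c_R(\epsilon)\lesssim\inf_RM_sh$ by \eqref{maximal}. Lemma \ref{kernel}(2), applied to each $\phi_R\db V_\epsilon$, gives
$$|K\db V_\epsilon|\lesssim\sum_j\ell_j\sum_{R\in\Dy_j}c_R(\epsilon)\tau_R .$$
By Lemma \ref{carleson}, $\|\sum_{R\in\Dy_j}(\inf_RM_sh)\tau_R\|_t\lesssim\|M_sh\|_t$ for each $j$. So $K\db V_\epsilon\to0$ in $L^t$ by dominated convergence. Lemma \ref{kernel}(1) now gives $h\in H^t$. The other inclusion is clear.
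\end{proof}

\subsection{Gluing local holomorphic approximations}

\begin{proposition}\label{glue}
Let $h_Q\in\Oo$ be given for every cube $Q$. Put $a_Q=\sum_{Q'\sim Q}\av{h_Q-h_{Q'}}_Q$, and assume that $\sum_Qa_Q^s\mu(Q)<\infty$. Then $v_J=\sum_{Q\in\Dy_J}\psi_Qh_Q$ converges on $bD$, almost everywhere and in $L^s$, to a function $v$.

Moreover, there are linear maps $T_R$ on $\Oo$ such that $T_Rf$ is an $R$-bump of size $\lesssim a_R\sup_{W_R}|f|$, and
$$vf-Tf\in H^s\quad\text{for all }f\in\Oo,\qquad\text{where }Tf=\sum_RT_Rf.$$
\end{proposition}

\begin{proof}
On $bD$ we have $v_{J+1}-v_J=\sum\psi_Q\psi_{Q'}(h_{Q'}-h_Q)$, the sum being over $Q\in\Dy_J$ and $Q'\in\Dy_{J+1}$. Hence $\|v_{J+1}-v_J\|_s^s\lesssim\sum_{Q\in\Dy_J}a_Q^s\mu(Q)$, which proves convergence.

Put $V=\sum_Q\phi_Qh_Q$ and $T_Rf=K(f\phi_R\db V)$. On $\supp\phi_R$ we have $\db V=\sum_{Q\sim R}(h_Q-h_R)\db\phi_Q$. So $|\db V|_\delta\lesssim a_R$ there, by \eqref{cutoff} and \eqref{submean}. Lemma \ref{kernel}(2) gives the bump estimate. In particular, the series $Tf$ converges in $L^s$ and absolutely almost everywhere.

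For $J\geq1$ consider
$$V_J=\sum_{\ell(Q)>\ell_J}\phi_Qh_Q+\sum_{Q\in\Dy_J}\psi_Qh_Q\in C^1(\overline D).$$
It equals $v_J$ on $bD$, and it equals $V$ near $\supp\phi_R$ when $\ell(R)>\ell_J$. Applying Lemma \ref{kernel}(1) to $fV_J$ gives
$$v_Jf-\sum_{\ell(R)>\ell_J}T_Rf-E_J\in H^s,\qquad E_J=\sum_{\ell(R)\leq\ell_J}K(f\phi_R\db V_J).$$
It remains to show that $E_J\to0$ in $L^s$.

Let $R\subset Q\in\Dy_J$. Subtract $h_Q$ from $V_J$ and use \eqref{cutoff} and \eqref{submean}. This gives
$$|\db V_J|_\delta\lesssim\frac{\ell(R)}{\ell_J}\sum_{Q'\sim Q}\av{h_{Q'}-h_Q}_R\quad\text{on }\supp\phi_R.$$
By \eqref{tails}, $\sum_{R\in\Dy_j,R\subset Q}\av g_R^s\mu(R)\lesssim\av g_Q^s\mu(Q)$ for every $g$. Lemma \ref{kernel}(2) therefore yields
$$\|E_J\|_s^s\lesssim\sup_{\overline D}|f|^s\sum_{j\geq J}\Big(\frac{\ell_j}{\ell_J}\Big)^s\sum_{Q\in\Dy_J}a_Q^s\mu(Q)\longrightarrow0.\qedhere$$
\end{proof}

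For $b\in L^s$ define the local distance to holomorphic functions by
\begin{equation}\label{beta}
\beta(Q)=\inf_{h\in\Oo}\av{b-h}_Q=\inf_{h\in H^s}[bk_Q-h]_Q .
\end{equation}
The two expressions agree because $k_Q^{\pm1}\in\Oo$. If $b\in H^s$, then Theorems \ref{main} and \ref{off} are trivial by Lemma \ref{smirnov}. Otherwise every $\beta(Q)$ is positive, and we fix $g_Q\in\Oo$ with $\av{b-g_Q}_Q\leq2\beta(Q)$.

\begin{lemma}\label{stop}
Let $J\geq0$, and consider the cubes of generation at least $J$. Among them there is a Carleson family $\Ff\supset\Dy_J$ with the following properties, where $\pi Q$ denotes the smallest cube of $\Ff$ containing $Q$.

$(1)$ $\av{b-g_{\pi Q}}_Q\lesssim\beta(\pi Q)$.

$(2)$ The cubes $Q$ that have a neighbour $Q'$ with $\pi Q'\neq\pi Q$ form a Carleson family $\Ss$.

\noindent The constants do not depend on $b$ or $J$.
\end{lemma}

\begin{proof}
Start with $\Dy_J$. Given $F\in\Ff$, add to $\Ff$ the maximal cubes $R\subset F$ with $\av{b-g_F}_R>L\beta(F)$, where $L>2$ is a large constant. Then (1) holds.

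Let $R\subset F$. We have $\tau_F\approx1$ on $B(x_F,C\ell(F))$, and $\tau_R\lesssim(\ell(R)/\ell(F))^{2m}\tau_F$ outside this ball. By \eqref{tails} and doubling,
$$\av g_R^s\lesssim\inf_RM(|g|^s\tau_F^{2s})+\av g_F^s .$$
Take $g=b-g_F$. For large $L$, the weak type inequality shows that the cubes selected in $F$ have total measure at most $CL^{-s}\mu(F)\leq\mu(F)/2$. So $\Ff$ is a Carleson family.

For any cube $F$, let $\partial F$ be the family of cubes $Q$ having a neighbour $Q'$ such that exactly one of $Q,Q'$ is contained in $F$. That one is either $F$ itself or lies within $C\ell(Q)$ of $bD\setminus F$. Summing \eqref{thin} over the generations gives $\sum_{Q\in\partial F}\mu(Q)\lesssim\mu(F)$.

Now let $Q\in\Ss$ be contained in $Q_0$, and let $Q'$ be as in (2). If $Q'\not\subset Q_0$, then $Q\in\partial Q_0$. Otherwise $Q\in\partial F$ for some $F\in\Ff$ with $F\subset Q_0$. Hence
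$$\sum_{Q\in\Ss,\ Q\subset Q_0}\mu(Q)\lesssim\mu(Q_0)+\sum_{F\in\Ff,\ F\subset Q_0}\mu(F)\lesssim\mu(Q_0).\qedhere$$
\end{proof}

We record what happens when $J=0$ and $h_Q=g_{\pi Q}$. If $Q\sim Q'$, then $\av{h_Q-h_{Q'}}_Q\lesssim\beta(\pi Q)+\beta(\pi Q')$, and the left side vanishes unless both cubes belong to $\Ss$. So $a_Q=0$ for $Q\notin\Ss$. Since $\Ss$ is a Carleson family, for every $t>0$ we have
\begin{equation}\label{aQ}
\sup_Qa_Q\lesssim\sup_Q\beta(Q),\qquad\sum_Qa_Q^t\mu(Q)\lesssim\sum_{F\in\Ff}\beta(F)^t\mu(F).
\end{equation}
If the last sum is finite for $t=s$, then Proposition \ref{glue} applies, and
\begin{equation}\label{bv}
|b-v|\lesssim\sup_{F\in\Ff}\beta(F)\mathbf 1_F\quad\text{almost everywhere.}
\end{equation}
Indeed, almost every $x$ lies in only finitely many cubes of $\Ff\cup\Ss$. Let $F$ be the smallest cube of $\Ff$ containing $x$. Then $v_j(x)=g_F(x)$ for large $j$, and $\av{b-g_F}_Q\lesssim\beta(F)$ for all small $Q\ni x$. Lebesgue's differentiation theorem gives \eqref{bv}.

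\subsection{Characterisation of $\BMO(\mu)+H^p(\mu)$ via $H_b$}

\begin{proof}[Proof of $(1)$ in Theorem \ref{main}]
Put $A=\sup_Q\beta(Q)$. We show that both quantities in the theorem are comparable to $A$. By \eqref{beta} and \eqref{averages},
\begin{equation}\label{test}
\beta(Q)\lesssim\mu(Q)^{-1/p}\|H_bk_Q\|,
\end{equation}
so $A\lesssim\|H_b\|$. If $b-u\in H^p$, then $\beta(Q)\leq\av{u-u_Q}_Q$, so $A\lesssim\|u\|_*$ by \eqref{JN}.

Conversely, suppose that $A<\infty$. Use Lemma \ref{stop} with $J=0$, and apply Proposition \ref{glue} to $h_Q=g_{\pi Q}$. By \eqref{aQ} and \eqref{bv}, we have $a_Q\lesssim A$ and $\|b-v\|_\infty\lesssim A$. By \eqref{submean}, \eqref{averages} and Lemma \ref{carleson},
\begin{equation}\label{Tbound}
\|Tf\|_p^p\lesssim A^p\sum_{R\in\Ss}\mu(R)\inf_R(M_sf)^p\lesssim A^p\|f\|_p^p,\qquad\|T1\|_*\lesssim A.
\end{equation}
For $f\in\Oo$ the function $vf-Tf$ lies in $H^s\cap L^p=H^p$. Thus
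$$H_bf=(b-v)f+Tf+H^p,$$
and $\|H_b\|\lesssim A$. Taking $f=1$, we see that $u=b-v+T1$ satisfies $b-u\in H^p$ and $\|u\|_*\lesssim A$.
\end{proof}

\subsection{Characterisation of $\VMO(\mu)+H^p(\mu)$ via $H_b$}

\begin{proof}[Proof of $(2)$ in Theorem \ref{main}]
We show that both conditions are equivalent to
\begin{equation}\label{vanish}
\beta(Q)\to0\quad\text{as }\ell(Q)\to0.
\end{equation}
If $b\in\VMO+H^p$, this follows from the statement after \eqref{JN}.

Suppose that $H_b$ is compact and that \eqref{vanish} fails. Put $f_Q=\mu(Q)^{-1/p}k_Q$. By \eqref{test}, there are cubes $Q_i$ with $\ell(Q_i)\to0$ and $x_{Q_i}\to x$, and a function $g\in L^p\setminus H^p$, such that $H_bf_{Q_i}\to g+H^p$.

For $t>0$ the function $e_t=\Psi(x,\cdot)/(t+\Psi(x,\cdot))$ belongs to $\Oo$ and vanishes at $x$. Hence $\|e_tf_{Q_i}\|_p\to0$ as $i\to\infty$. Multiplication by $e_t$ is bounded on $L^p/H^p$ and commutes with $H_b$, so $e_tg\in H^p$. As $t\to0$ we have $|e_t|\leq1$ and $e_t\to1$ off $x$. A doubling measure on $bD$ has no atoms, so $g\in H^p$. This is a contradiction.

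Now assume \eqref{vanish}, and let $A=\sup\beta(Q)$. Choose $0=J_0<J_1<\cdots$ so that $\beta(Q)\leq2^{-i}A$ when $\ell(Q)\leq\ell_{J_i}$. Let $\mathcal G_i$ be the union of the $\Dy_j$ with $J_i\leq j<J_{i+1}$. Let $\pi_i$ and $\Ss_i$ be given by Lemma \ref{stop} with $J=J_i$, and put $h_Q=g_{\pi_iQ}$ for $Q\in\mathcal G_i$.

For $Q\in\mathcal G_i$ we have $\av{b-h_Q}_Q+a_Q\lesssim2^{-i}A$. Also $a_Q=0$ unless $Q$ belongs to the Carleson family $\Ss_i\cup\Dy_{J_i}\cup\Dy_{J_{i+1}-1}$. So Proposition \ref{glue} applies. Here $v=b$, because
\begin{equation}\label{vb}
\|b-v_J\|_s^s\lesssim\sum_{Q\in\Dy_J}\av{b-h_Q}_Q^s\mu(Q)\to0.
\end{equation}

Put $T^{(i)}=\sum_{R\in\mathcal G_i}T_R$. As in \eqref{Tbound},
$$\|T^{(i)}\|_{H^p\to L^p}+\|T^{(i)}1\|_*+\|T^{(i)}1\|_1\lesssim2^{-i}A.$$
Since $\mathcal G_i$ is finite, $T^{(i)}$ maps $\{f\in\Oo:\|f\|_p\leq1\}$ into a bounded equicontinuous family. Thus $T^{(i)}$ is compact and $T^{(i)}1$ is continuous. It follows that $T=\sum_iT^{(i)}$ is compact and that $T1\in\VMO$. By Lemma \ref{smirnov}, $H_bf=Tf+H^p$. Hence $H_b$ is compact and $b\in\VMO+H^p$.
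\end{proof}

\section{The Cauchy--Szeg\H o projection and the Cauchy type integral}

\subsection{Boundedness and compactness of the commutator $[b,S_\mu]$}
Write $S=S_\mu$, let $(\cdot,\cdot)$ be the inner product of $L^2(\mu)$, and identify $H_bf$ with $(I-S)(bf)$.

\begin{proof}[Proof of Theorem \ref{szego}]
\emph{Upper bounds.} For bounded $b$, \eqref{halves} and Theorem \ref{main} give $\|[b,S]\|\lesssim\|b\|_*$, and compactness if $b$ is continuous. The bound extends to $b\in\BMO$ by truncating the real and imaginary parts and using Fatou's lemma. Compactness extends to $\VMO$, in which continuous functions are dense.

\emph{Lower bounds.} Suppose that $A=\|[b,S]\|<\infty$. For $f\in\Oo$ and bounded $g$ we have $bSg\in L^2$ and
$$(H_{\bar b}f,g)=(f,bg-bSg)=-(f,[b,S]g).$$
By Theorem \ref{main}, $\bar b=u+h$ with $h\in H^2$ and $\|u\|_*\lesssim A$. If $[b,S]$ is compact, we take instead a decomposition with $u\in\VMO$.

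\emph{Step 1: the oscillation of $b$ against the Szeg\H o kernel.} For $z\in D$ choose $Q$ with $z\in W_Q$. By \eqref{adm}, $|f(z)|\lesssim\mu(Q)^{-1}\|fk_Q\|_1$ for $f\in\Oo$. The Hahn--Banach theorem gives a function $w_z$ with $|w_z|\lesssim\tau_Q/\mu(Q)$ such that $f(z)=(f,w_z)$ for all $f\in H^2$. Thus $S_z=Sw_z$ is the reproducing kernel of $H^2$. We have $\|S_z\|_2^2\approx1/\mu(Q)$; the lower bound follows by testing on $k_Q$.

Let $c_z=\overline{h(z)+u_Q}$. For $f\in\Oo$ we have $(f(h-h(z)),w_z)=0$, and hence $(f,(b-c_z)w_z)=(f(u-u_Q),w_z)$. Since $(b-c_z)S_z=[b,S]w_z+S((b-c_z)w_z)$, it follows that
\begin{equation}\label{garsia}
\|(b-c_z)S_z\|_2\leq\|[b,S]w_z\|_2+\|(u-u_Q)w_z\|_2=:\varepsilon(z)\|S_z\|_2 .
\end{equation}
In the bounded case $\varepsilon(z)\lesssim A$, by \eqref{JN}. In the compact case $\varepsilon(z)\to0$ as $\delta(z)\to0$, because $u\in\VMO$ and $\mu(Q)^{1/2}w_z\to0$ weakly.

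\emph{Step 2: constants attached to cubes.} Choose points $z_Q\in W_Q$ and put $c_Q=c_{z_Q}$. Fix $j$, and let $\varepsilon>0$ be an upper bound for $\varepsilon(z)$ on $\{\delta\leq C\ell_j^2\}$. We claim that for cubes of generation at least $j$, and with $\lambda=C'\varepsilon$,
\begin{gather}
|c_Q-c_{Q'}|\leq\lambda\quad\text{if }Q\sim Q',\label{bloch}\\
\mu\{x\in B(x_Q,C\ell(Q)):|b(x)-c_Q|\leq\lambda\}\gtrsim\mu(Q).\label{portion}
\end{gather}

We have $|S_z|\lesssim S_z(z)$ on $P_c(z)$. By \eqref{schwarz}, $|(S_z,S_{z'})|\gtrsim\|S_z\|_2\|S_{z'}\|_2$ for $z'\in P_{c'}(z)$. Integrate the inequality $|c_z-c_{z'}|\leq|b-c_z|+|b-c_{z'}|$ against $|S_zS_{z'}|$ and use \eqref{garsia}. This gives $|c_z-c_{z'}|\lesssim\varepsilon(z)+\varepsilon(z')$.

The points $z_Q$ and $z_{Q'}$ are joined by boundedly many such steps along which $\delta\approx\ell(Q)^2$. For small cubes, move both points inward by $C\ell(Q)^2$ and join them by a segment. For the other cubes, use the connectedness of $D$. This proves \eqref{bloch}.

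Next, $\int\tau_Q|S_{z_Q}|\,d\mu\geq|k_Q(z_Q)|\gtrsim1$. By the Cauchy--Schwarz inequality and \eqref{garsia}, the parts of this integral outside $B(x_Q,C\ell(Q))$ and over $\{|b-c_Q|>\lambda\}$ are small when $C$ and $C'$ are large. The remaining part is $\lesssim(\mu(E)/\mu(Q))^{1/2}$, where $E$ is the set in \eqref{portion}. This proves \eqref{portion}.

\emph{Step 3: a John--Nirenberg argument.} Fix $Q_0$ of generation at least $j$. For $i\geq1$ let $E_i$ be the union of the maximal cubes $Q\subset Q_0$ with $|c_Q-c_{Q_0}|>4i\lambda$. For these cubes $|c_Q-c_{Q_0}|\leq(4i+1)\lambda$, by \eqref{bloch}. By \eqref{portion}, $M\mathbf 1_{L_i}\gtrsim1$ on $E_i$, where
$$L_i=\{x\in B(x_{Q_0},C\ell(Q_0)):(4i-1)\lambda<|b(x)-c_{Q_0}|\leq(4i+2)\lambda\}.$$
So $\mu(E_i)\lesssim\mu(L_i)$. The sets $L_i$ are disjoint and the sets $E_i$ decrease, so $i\mu(E_i)\lesssim\mu(Q_0)$. Fix $i$, independent of $Q_0$, such that $\mu(E_i)\leq\mu(Q_0)/2$.

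At a Lebesgue point $x\in Q_0\setminus E_i$, \eqref{portion} gives $|b(x)-c_{Q_0}|\leq(4i+1)\lambda$. Repeating the argument in each maximal cube of $E_i$, we obtain
$$\mu\{x\in Q_0:|b(x)-c_{Q_0}|>k(4i+1)\lambda\}\leq2^{-k}\mu(Q_0),\qquad k\geq1.$$
Together with \eqref{bloch}, this shows that the mean oscillation of $b$ is $\lesssim\varepsilon$ on every ball of radius $\lesssim\ell_j$. Take $j=0$ to get $\|b\|_*\lesssim A$. In the compact case let $j\to\infty$ to get $b\in\VMO$.
\end{proof}

\subsection{Boundedness and compactness of the commutator $[b,\Cc]$ on $H^p$}
We use the following facts from \cite{LS,LSH}. The operator $\Cc$ fixes the functions in $\Oo$. It preserves $\Lambda_\alpha$ for $0<\alpha<1$, and maps this space to boundary values of functions holomorphic in $D$ and continuous on $\overline D$. Its kernel $C(w,z)$ satisfies the standard smoothness estimate in $z$. The projection $S_\sigma$ is bounded on $L^t(\sigma)$ for $1<t<\infty$. We also use that $\Cc$ is bounded on $L^p(\omega)$ for $\omega\in A_p$ \cite[Theorem 3.1]{DLLW}.

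\begin{proof}[Proof of Theorem \ref{cauchy}]
By these facts, $\Cc$ is a bounded projection of $L^p(\omega)$ onto $H^p(\omega)$. For $f\in\Oo$ we have $[b,\Cc]f=(I-\Cc)(bf)$. So this operator is bounded, or compact, exactly when $H_b$ is.

Since $\Cc1=1$, the kernel estimate and $L^2$ boundedness show in the usual way that $\Cc$ is bounded on BMO. It preserves VMO, because H\"older functions are dense there. Hence $b\in\BMO+H^p(\omega)$ if and only if $b-\Cc b\in\BMO$, and likewise for VMO. Theorem \ref{main} gives (1) and (2).

Now let $b=u+h$ be real valued, with $u\in\BMO$ and $h\in H^p(\omega)\subset H^1(\sigma)$. Then $\im h$ is the Poisson integral of $-\im u\in L^4(\sigma)$. As in M.~Riesz's theorem, the elementary inequality $|h|^4\leq C(\im h)^4+2\re(h^4)$ shows that $|h|^4$ has a harmonic majorant. So $h$ and $b$ lie in $L^4(\sigma)$. By Lemma \ref{smirnov} and Theorem \ref{main}, $H_b$ is bounded on $H^2(\sigma)$, and it is compact if $u\in\VMO$.

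For bounded $g$ we have $S_\sigma g\in H^2(\sigma)\cap L^4(\sigma)=H^4(\sigma)$. Therefore \eqref{halves} holds on bounded functions, with $\bar b=b$. Theorem \ref{szego} gives $b\in\BMO$, and $b\in\VMO$ if $u\in\VMO$. The converse implications are clear.
\end{proof}

\section{Hankel operators from $H^p$ to $L^q/H^q$}

\begin{proof}[Proof of $(1)$ in Theorem \ref{off}]
For $u\in L^r$, H\"older's inequality gives $\|H_u\|\leq\|u\|_r$. If $u$ is continuous, then $H_u$ is compact into $L^p/H^p$ by Theorem \ref{main}, hence also into $L^q/H^q$. By density, $H_u$ is compact for every $u\in L^r$.

Conversely, let $A=\|H_b\|<\infty$. Take $\Ff$ from Lemma \ref{stop} with $J=0$, and let $\Ff'\subset\Ff$ be finite. With independent random signs $\epsilon_Q$, put
$$f=\sum_{Q\in\Ff'}\epsilon_Q\beta(Q)^{r/p}k_Q,\qquad\Sigma=\sum_{Q\in\Ff'}\beta(Q)^r\mu(Q).$$
By Lemma \ref{carleson}(2), $\|f\|_p^p\lesssim\Sigma$.

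Let $N_Q(g)=\inf_{h\in H^s}[g-h]_Q$. Then $N_Q^s$ is subadditive and $N_Q(bk_Q)=\beta(Q)$. Changing the single sign $\epsilon_Q$ changes $bf$ by $\pm2\beta(Q)^{r/p}bk_Q$. Therefore
$$\mathbb E\,N_Q(bf)^q\gtrsim\beta(Q)^{q(1+r/p)}=\beta(Q)^r.$$
On the other hand, \eqref{averages} and Lemma \ref{carleson}(1) give
$$\sum_{Q\in\Ff'}N_Q(bf)^q\mu(Q)\lesssim\inf_{h\in H^q}\|M_s(bf-h)\|_q^q\lesssim A^q\Sigma^{q/p}.$$
Taking expectations gives $\Sigma\lesssim A^r$. Hence $\sum_{F\in\Ff}\beta(F)^r\mu(F)\lesssim A^r$.

Since $s<r$ and $\sum_{F\in\Ff}\mu(F)<\infty$, Proposition \ref{glue} applies to $h_Q=g_{\pi Q}$. By \eqref{aQ}, \eqref{bv} and Lemma \ref{carleson}(2), the function $u=b-v+T1$ satisfies $\|u\|_r\lesssim A$. Finally $b-u\in H^s\cap L^q=H^q$.
\end{proof}

\begin{proof}[Proof of $(2)$ in Theorem \ref{off}]
In this proof constants may depend on $b$. Note that $2m>2n+2n/s>2n+\alpha$. We first show that boundedness is equivalent to
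\begin{equation}\label{holder}
\beta(Q)\lesssim\ell(Q)^\alpha .
\end{equation}
Necessity follows from $\beta(Q)\lesssim\sigma(Q)^{-1/q}\|H_bk_Q\|$.

If \eqref{holder} holds, apply Proposition \ref{glue} to $h_Q=g_Q$. Then $a_Q\lesssim\ell(Q)^\alpha$, and $v=b$ by \eqref{vb}. For $f\in\Oo$ and $x\in bD$ we have
$$\sup_{W_R}|f|\lesssim[f]_R\lesssim\min\Big\{\Big(1+\frac{\dd(x,x_R)}{\ell(R)}\Big)^{2n/s}M_sf(x),\ \ell(R)^{-2n/p}\|f\|_p\Big\}.$$
As in Hedberg's proof of the Sobolev inequality, it follows that
$$|Tf|\lesssim\sum_j\ell_j^\alpha\min\{M_sf,\ \ell_j^{-2n/p}\|f\|_p\}\lesssim(M_sf)^{p/q}\|f\|_p^{1-p/q}.$$
Thus $\|Tf\|_q\lesssim\|f\|_p$, and $H_b$ is bounded by Lemma \ref{smirnov}.

Still assuming \eqref{holder}, put $u=T1$. Then $b-u\in H^q$ and
\begin{equation}\label{modulus}
|u(x)-u(y)|\lesssim\sum_j\ell_j^\alpha\min\{1,\dd(x,y)/\ell_j\}.
\end{equation}

\emph{Case $\alpha<1$.} By \eqref{modulus}, $u\in\Lambda_\alpha$. Conversely, if $u\in\Lambda_\alpha$ and $b-u\in H^q$, then $\beta(Q)\leq\av{u-u(x_Q)}_Q\lesssim\ell(Q)^\alpha$.

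\emph{Case $\alpha\geq1$.} Assume \eqref{holder}. By \eqref{modulus}, $u$ is H\"older continuous. The function $uk_Q-Tk_Q$ is bounded and lies in $H^s$, hence in $H^1$. Moreover,
\begin{align*}
\|Tk_Q\|_1&\lesssim\sum_R\ell(R)^\alpha\sigma(R)\sup_{W_R}\tau_Q\\
&\lesssim\sum_{\ell_j\leq\ell(Q)}\ell_j^\alpha\sigma(Q)+\sum_{\ell_j>\ell(Q)}\ell_j^{\alpha+2n}\Big(\frac{\ell(Q)}{\ell_j}\Big)^{2m}\lesssim\ell(Q)^\alpha\sigma(Q).
\end{align*}
So there are $f_Q\in\Oo$ with $\|(u-f_Q)k_Q\|_1\lesssim\ell(Q)^\alpha\sigma(Q)$.

The functions $w_j=\sum_{Q\in\Dy_j}\psi_Qf_Q$ tend to $u$ in $L^1$, and $\db w_j=\sum(f_Q-u)\db\psi_Q$ on $bD$. The restriction to $bD$ of an $(n,n-1)$-form $\Theta$ has density comparable in modulus to $|\Theta\wedge\db\rho|$. By Stokes' theorem and \eqref{cutoff},
$$\Big|\int_{bD}w_j\,\db\varphi\Big|\lesssim\ell_j^{\alpha-1}\sum_{Q\in\Dy_j}\sigma(Q)\sup_{\widehat Q}|\varphi|.$$
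Letting $j\to\infty$ gives \eqref{dbarb}, with $A=0$ if $\alpha>1$.

It remains to show that a H\"older continuous $u$ satisfying \eqref{dbarb} has $\beta(Q)\leq CA\ell(Q)$. This gives sufficiency when $\alpha=1$. When $A=0$ it gives $u\in H^s\cap L^q=H^q$, which settles $\alpha>1$.

Put $w=uk_Q$. Let $\mathbf Cw$ be the Cauchy--Fantappi\`e integral of $w$ with kernel $c_n\vartheta\wedge(\db\vartheta)^{n-1}$, where $\vartheta=\eta/\Phi$ and $c_n$ is chosen so that $\mathbf C1=1$. Take $z=x\in bD$, with $\iota$ and $\xi$ as in Lemma \ref{kernel}. Applying $\iota$ to $\xi\wedge\vartheta\wedge(\db\vartheta)^{n-1}=0$ shows that near $bD\setminus\{x\}$ the kernel equals $\db L$, where
$$L=-c_n\,\xi\wedge\vartheta\wedge(\db\vartheta)^{n-2},\qquad|L|\lesssim\dd(\cdot,x)^{1-2n}\ \text{ on }bD.$$
As in \eqref{PiV}, $\mathbf Cw$ is holomorphic in $D$ and continuous on $\overline D$, and
$$\mathbf Cw(x)-w(x)=\int_{bD}(w-w(x))\,\db L .$$

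Insert the factor $e_\epsilon=1-\chi(|\Psi(x,\cdot)|^2/\epsilon^4)$. The integral of $(w-w(x))\db e_\epsilon\wedge L$ tends to $0$ with $\epsilon$, since $w$ is continuous and $|\db e_\epsilon\wedge\db\rho|\lesssim1/\epsilon$. By Stokes' theorem,
$$|\mathbf Cw(x)-w(x)|=\lim_{\epsilon\to0}\Big|\int_{bD}u\,\db(k_Qe_\epsilon L)\Big|\leq CA\int_{bD}\tau_Q\,\dd(\cdot,x)^{1-2n}d\sigma\leq CA\ell(Q).$$
Here \eqref{dbarb} applies by mollification, because $k_Qe_\epsilon L$ and its $\db$ are continuous near $bD$. Thus $\beta(Q)\leq[w-\mathbf Cw]_Q\leq CA\ell(Q)$.
\end{proof}

\section{A remark on admissible measures}

\begin{proposition}\label{examples}
$(1)$ If $\omega\in A_\infty$, then $\omega\,d\sigma$ is admissible.

$(2)$ On the unit sphere, every doubling measure that is invariant under the rotations $x\mapsto e^{i\theta}x$ is admissible.
\end{proposition}

The measures in (2) include the lifts of all doubling measures on complex projective space. Some of these are singular \cite{KW}.

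\begin{proof}
(1) Let $f\in\Oo$ and $t>0$. The function $|f|^t$ is plurisubharmonic, and it is majorised by the Poisson integral of its boundary values. Hence (see \cite[Chapter I]{St})
$$|f(z)|^t\lesssim\delta(z)^{-n-1}\int_{P_c(z)}|f|^t\leq\delta(z)^{-n-1}\int_{\{0<\delta<C\delta(z)\}}|f|^t\lesssim\delta(z)^{-n}\int_{bD}|f|^td\sigma .$$
This is \eqref{adm} for $\sigma$.

Let $\omega\in A_r$ with $1<r<\infty$, and let $M$ be the maximal operator of $\sigma$. Apply \eqref{adm} for $\sigma$, with exponent $t/r$, to $fk_Q$, where $z\in W_Q$ and $m$ is large. By \eqref{tails}, $|f(z)|^{t/r}\lesssim M(|f|^{t/r})$ on $B_z$. Raise this to the power $r$, integrate over $B_z$ against $\omega$, and use the boundedness of $M$ on $L^r(\omega)$.

(2) Let $L=\sup_z\mu(B_z)|f(z)|^t$, which is finite, and choose $z$ at which at least $L/2$ is attained. By doubling, $|f|\lesssim|f(z)|$ on $P_c(z)$. By \eqref{schwarz}, the radial maximal function $f^+$ is at least $|f(z)|/2$ on a boundary ball of measure $\approx\mu(B_z)$. So $L\lesssim\int(f^+)^td\mu$. The Hardy--Littlewood maximal theorem on each disc through the origin, together with the invariance of $\mu$, gives $\int(f^+)^td\mu\lesssim\int|f|^td\mu$.
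\end{proof}

Finally, a Riesz product shows that doubling alone does not suffice in Theorem \ref{szego}.

\begin{proposition}\label{counter}
On the unit sphere there are a doubling measure $\mu$ and a function $b\in L^2(\mu)\setminus\BMO(\mu)$ with $[b,S_\mu]=0$.
\end{proposition}

\begin{proof}
Normalise $\sigma$ to have mass $1$. By Ryll and Wojtaszczyk \cite{RW}, there are $c>0$ and, in every degree, a homogeneous holomorphic polynomial $f$ with $|f|\leq1$ on $\overline D$ and $\int|f|^2d\sigma\geq c$. Given a finite measure $\nu$, averaging over the unitary group lets us replace $f$ by a rotation with $\int|f|^2d\nu\geq c\,\nu(bD)$. As the degree grows, $f$ and $f^2$ tend to $0$ weakly in $L^2(\sigma)$.

Define $\mu_0=\sigma$ and $\mu_j=(1+\frac12\re f_j)\mu_{j-1}$, where $f_j$ is such a polynomial for $\nu=\mu_{j-1}$. Choose $r_j\downarrow0$ so that the density of $\mu_j$ varies by a factor of at most $2$ on each ball of radius $2r_j$. Recall that $2(\re f)^2=|f|^2+\re(f^2)$. If the degrees increase fast enough, then
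$$\Big|\frac{\mu_j(B)}{\mu_{j-1}(B)}-1\Big|\leq4^{-j},\qquad\re\int f_i\,d\mu_j>\frac c8\quad(1\leq i\leq j),$$
where $B$ is any ball of radius at least $r_{j-1}$.

If $r_j\leq r<r_{j-1}$ and $k\geq j$, then $\mu_k(B)\approx\mu_j(B)\approx\mu_{j-1}(B)$ for balls of radius $r$ or $2r$. It follows that the measures $\mu_k$ are uniformly doubling. Let $\mu$ be a weak limit point. It is doubling, and a subsequence of $(f_j)$ converges weakly in $L^2(\mu)$ to some $g\neq0$.

Let $V\in C^1(\overline D)$. The $f_j$ are bounded and tend to $0$ locally uniformly in $D$. Lemma \ref{kernel}, whose proof does not use \eqref{adm}, shows that $K(f_j\db V)\to0$ uniformly and that $Vf_j-K(f_j\db V)\in H^2(\mu)$. Hence $Vg\in H^2(\mu)$.

So $H^2(\mu)$ contains every $L^2$ function supported on $E=\{g\neq0\}$. If $b\in L^2(\mu)$ is supported on $E$, then $bS_\mu f=bf=S_\mu(bf)$ for bounded $f$. Since $\mu$ has no atoms, we may choose such a $b$ outside $L^4(\mu)$, and hence outside $\BMO(\mu)$.
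\end{proof}

\end{document}
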